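# Hartogs extension from the continuity principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker and Porten proved the Hartogs extension theorem on $(n-1)$-complete normal complex spaces. We prove it for holomorphic functions on every noncompact normal space whose hypersurfaces satisfy the continuity principle. No strict Levi convexity, Kähler metric or cohomological hypothesis is needed. In particular, a noncompact weakly 1-complete normal space has the Hartogs property if and only if it has no proper holomorphic map onto a Riemann surface. On these spaces, and on cohomologically $(n-1)$-convex spaces, one nonconstant holomorphic function outside the hole forces all meromorphic functions to extend, up to compact hypersurfaces. Examples show that this function is needed.

## 1. Known and new results

Complex spaces are reduced and have countable topology, and $n\ge2$ denotes the dimension. A *hypersurface* of an open set is a closed analytic subset of pure codimension one. A *Hartogs pair* $(\Omega,K)$ in $X$ consists of a domain $\Omega\subset X$ and a nonempty compact set $K\subset\Omega$ with $\Omega\setminus K$ connected. All extensions below are unique by the identity theorem.

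### Previous results

- Merker and Porten [MP] proved that holomorphic and meromorphic functions extend from $\Omega\setminus K$ to $\Omega$ when $X$ is normal and $(n-1)$-complete. For manifolds see [AH, KS].
- Colţoiu and Ruppenthal [CR] extended the holomorphic statement to cohomologically $(n-1)$-complete normal spaces.
- An argument of Andreotti and Hill gives holomorphic extension when $\dim H^1_c(X,\mathcal O)<\infty$. See Feklistov [Fe] for normal spaces with one end, and [Va] for related criteria. Feklistov also extends sections of a vector bundle $F$ on a manifold with $\dim H^1_c(X,F)<\infty$, assuming a nonconstant holomorphic function near infinity and removability of compact divisors.
- Under weak convexity the known results use Kähler metrics. Napier and Ramachandran [NR] proved that a weakly 1-complete complete Kähler manifold with one end either has $H^1_c(X,\mathcal O)=0$ or maps properly onto a Riemann surface. Ohsawa [Oh] treated bounded pseudoconvex domains with $C^2$, non-Levi-flat boundary in Kähler manifolds.

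### New results

**Definition.** $X$ satisfies the *continuity principle* (CP) if for every compact $K\subset X$, possibly empty, there is a compact $\widehat K\subset X$ with the following property. Among the irreducible hypersurfaces of $X\setminus K$ that are relatively compact in $X$, all but countably many lie in $\widehat K$.

**Theorem 1.** *Let $X$ be a connected noncompact normal complex space of dimension $n\ge2$ satisfying one of the following conditions.*

- **(I)** *$X$ satisfies (CP).*
- **(II)** *$X$ is a relatively compact, locally Stein open subset of a connected noncompact normal space $Z$, and $\overline X$ contains at most countably many compact irreducible hypersurfaces.*
- **(III)** *$\dim H^{n-1}(X,\mathcal F)<\infty$ for every coherent sheaf $\mathcal F$.*

*Let $(\Omega,K)$ be a Hartogs pair in $X$. Then:*

1. *Every holomorphic function on $\Omega\setminus K$ extends holomorphically to $\Omega$.*
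2. *If $\Omega\setminus K$ carries a nonconstant holomorphic function, then every meromorphic function on $\Omega\setminus K$ extends meromorphically to $\Omega\setminus A$, where $A\subset K$ is empty or a compact hypersurface.*

**Theorem 2.** *Let $X$ be a connected noncompact normal complex space of dimension $n\ge2$ with a continuous plurisubharmonic exhaustion. Holomorphic functions extend for all Hartogs pairs in $X$ if and only if $X$ has no proper holomorphic map onto a Riemann surface. In that case conclusion 2 of Theorem 1 also holds.*

Recall that $X$ is *$(n-1)$-convex with corners* if it has a continuous exhaustion which, outside a compact set, is locally the maximum of finitely many strongly $(n-1)$-convex functions. It is *$(n-1)$-complete with corners* if that compact set is empty.

**Corollary 3.** *Let $X$ be connected, noncompact and normal.*

*(a) If $X$ is $(n-1)$-convex with corners, both conclusions of Theorem 1 hold.*

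*(b) Suppose $X$ is cohomologically $(n-1)$-complete, or $(n-1)$-complete with corners. If $(\Omega,K)$ is a Hartogs pair with $\mathcal O(\Omega\setminus K)\ne\mathbb C$, then every meromorphic function on $\Omega\setminus K$ extends to all of $\Omega$.*

Conclusion 1 contains the holomorphic theorems of [MP] and [CR]. To my knowledge it is new in cases (I) and (II), conclusion 2 is new in all three cases, and Theorem 2 is new. In case (III), conclusion 1 also follows from the Andreotti–Hill argument. Theorem 2 removes the Kähler, smoothness and one-end hypotheses from the extension theorem implied by [NR].

For $(n-1)$-complete $X$, the hypothesis $\mathcal O(\Omega\setminus K)\neq\mathbb C$ in conclusion 2 is unnecessary by [MP], and I do not reprove that case. Section 6 shows that the hypothesis cannot be dropped under any of (I), (II), (III). I do not know whether it can be dropped for cohomologically $(n-1)$-complete spaces, or whether $A$ can always be taken empty.

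### Method

We pass to the domain of existence $W$ of the given functions and sweep it by the level sets of a holomorphic function. Filling a boundary slice by slice is familiar from the complex Plateau problem; compare [KS]. The control of volumes by plurinegative forms, with a polar set of bad parameters, is an idea of Ivashkovich [Iv]. Our forms are conformal multiples of $\omega^{n-1}$, as in Gauduchon [Ga]. We give them poles along all compact hypersurfaces, which keeps the slices from escaping in $W$. The use of Takegoshi's theorem in case (III) follows [CR].

We normalize $dd^c\log|t|=\delta_0$ and write psh for plurisubharmonic. Standard facts on analytic sets and on planar potential theory are taken from [Ch] and [Ra].

## 2. Plurinegative weights

Let $Y$ be a connected noncompact complex $n$-manifold with a Hermitian form $\omega$. Let $Y_0\Subset Y$ be a smoothly bounded domain. Its boundary is nonempty.

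**Lemma 4.** *(a) For every smooth $(n,n)$-form $\Theta\ge0$ on $\overline Y_0$ there is a smooth function $\varphi_\Theta\ge0$ on $\overline Y_0$ with*
$$dd^c(\varphi_\Theta\,\omega^{n-1})=-\Theta,\qquad \|\varphi_\Theta\|_{W^{1,1}(Y_0)}\le C\int_{Y_0}\Theta ,$$
*where $C$ does not depend on $\Theta$. If $\Theta>0$, then $\varphi_\Theta>0$ on $Y_0$.*

*(b) Let $A_i\subset Y_0$ be countably many compact hypersurfaces. There are smooth functions $\varphi_j\ge0$ with $dd^c(\varphi_j\omega^{n-1})\le0$ and $\sum_j\|\varphi_j\|_{W^{1,1}}<\infty$ such that the lower semicontinuous function $\varphi=\sum_j\varphi_j$ is positive on $Y_0$ and*
$$\int_{A_i}\varphi\,\omega^{n-1}=\infty\quad\text{for all } i.$$

*Proof.* (a) The elliptic operator $Pu=dd^cu\wedge\omega^{n-1}/\omega^n$ has no term of order zero. By the maximum principle and the Fredholm alternative, the Dirichlet problems for $P$ and for its adjoint are uniquely solvable. Let $\varphi_\Theta$ be the solution of the stated equation with boundary value $0$. For smooth $u$ vanishing on $\partial Y_0$,
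$$\int\varphi_\Theta\,(Pu)\,\omega^n=-\int u\,\Theta. \tag{1}$$
If $Pu$ is any given nonpositive smooth function, then $u\ge0$. So (1) gives $\varphi_\Theta\ge0$.

For $p>2n$, the map $P:W_0^{1,p}\to W^{-1,p}$ is an isomorphism and $W^{1,p}_0\subset C^0$. Hence the solution of $Pu=\psi+\operatorname{div}\xi$ satisfies $\sup|u|\le C(\sup|\psi|+\sup|\xi|)$. Inserting these $u$ in (1) gives the $W^{1,1}$ estimate.

An interior zero of $\varphi_\Theta$ is a minimum, so there $-\Theta=dd^c\varphi_\Theta\wedge\omega^{n-1}\ge0$. This is impossible if $\Theta>0$.

(b) Let $A\subset Y_0$ be a compact hypersurface. Cut off the logarithm of the norm of the canonical section of $\mathcal O(A)$. This gives a function $\ell$ with compact support in $Y_0$, tending to $-\infty$ along $A$, with $dd^c\ell=[A]-\gamma$ and $\gamma$ smooth. If $\int\Theta=1$, then
$$\int_A\varphi_\Theta\,\omega^{n-1}=-\int\ell\,\Theta+\int\varphi_\Theta\,\gamma\wedge\omega^{n-1}.$$
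The last term is bounded by (a). The first tends to $+\infty$ as $\Theta$ concentrates near $A$.

So for all $i,m\ge1$ there is $\Theta_{im}\geq 0$ of mass $2^{-i-m}$ with $\int_{A_i}\varphi_{\Theta_{im}}\omega^{n-1}\ge1$. Take for the $\varphi_j$ all the functions $\varphi_{\Theta_{im}}$, together with one $\varphi_\Theta$ with $\Theta>0$. ∎

## 3. Extending sections of locally Stein domains

A *Riemann domain* $\pi:W\to Y$ is a local biholomorphism from a connected Hausdorff manifold. It is *locally Stein* if every point of $Y$ has a neighborhood whose preimage is Stein or empty.

**Theorem 5.** *Let $(\Omega,K)$ be a Hartogs pair in a connected noncompact $n$-manifold $Y$, and put $U=\Omega\setminus K$. Let $\pi:W\to Y$ be a locally Stein Riemann domain with a holomorphic section $\sigma:U\to W$. Let $g\in\mathcal O(W)$ be nonconstant, and put $W_t=g^{-1}(t)$. Suppose that every compact $N_0\subset U$ lies in a compact $L\subset Y$ such that:*

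*(a) $L$ contains at most countably many compact irreducible hypersurfaces;*

*(b) for all but countably many $t$, every irreducible component of $W_t\setminus\sigma(N_0)$ that is relatively compact in $W$ is mapped into $L$ by $\pi$.*

*Then $g\circ\sigma$ extends holomorphically to $\Omega$. Moreover $\sigma$ extends to a section over $\Omega\setminus\Sigma$, where $\Sigma\subset K$ is empty or a compact hypersurface.*

### Notation

Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Put
$$N_0=\operatorname{supp}\chi\cap\operatorname{supp}(1-\chi)\subset U,\qquad N=\sigma(N_0),$$
and let $L\supset N_0$ be given by the hypothesis. Let $\beta$ be the closed 1-form on $W$ equal to $\pi^*d\chi$ on $\sigma(U)$ and to $0$ elsewhere. It is supported in $N$.

Choose $\theta\in C_c^\infty(\sigma(U))$ with $0\le\theta\le1$ and $\theta=1$ near $N$, and put $N'=\operatorname{supp}\theta$. Choose $Y_0$ containing $L\cup\operatorname{supp}\chi\cup\pi(N')$. Apply Lemma 4(b) to the compact irreducible hypersurfaces in $L$ to obtain $\varphi_j$ and $\varphi$. Give $W$ the metric $\pi^*\omega$.

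### A compactness lemma

**Lemma 6.** *Let $V_k$ be hypersurfaces of $W\setminus N'$, each relatively compact in $W$ and without compact connected components. Suppose that $\pi(V_k)\subset L$ and*
$$\sup_k\int_{V_k}\pi^*(\varphi\,\omega^{n-1})<\infty.$$
*Then $\bigcup_kV_k$ is relatively compact in $W$.*

*Proof.* Since $\varphi$ has a positive lower bound on $L$, the volumes of the $V_k$ are bounded. Let $\delta(w)$ be the supremum of the $r\le1$ for which the closed ball of radius $r$ about $w$ in $W$ is compact. This function is positive and continuous.

*First we show that $\delta$ has a positive lower bound on $\bigcup V_k$.* Otherwise, after passing to a subsequence,
$$m_k:=\sup_{V_k}(-\log\delta)\to\infty .$$
Let $A$ be the set of all limits of $\pi(w_k)$, along subsequences, where $w_k\in V_k$ and $-\log\delta(w_k)/m_k\to1$. It is a nonempty compact subset of $L$. We will show that $A$ is a hypersurface with $\int_A\varphi\,\omega^{n-1}<\infty$, contradicting the choice of $\varphi$.

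Cover $L$ by finitely many small coordinate balls $B$, with larger concentric balls $B^+\Subset Y_0$ such that $\pi^{-1}(B^+)$ is Stein or empty. Arrange that each $B^+$ is either disjoint from $\pi(N')$ or relatively compact in $U$. Put $W_B=\pi^{-1}(B^+)$ in the first case and $W_B=\pi^{-1}(B^+)\setminus\sigma(B^+)$ in the second.

The set $W_B$ is a union of components of $\pi^{-1}(B^+)$ and misses $N'$. Let $\delta_B$ be its Euclidean boundary distance. Then $-\log\delta_B$ is continuous and psh. Comparison of the two metrics shows that $\log\delta_B-\log\delta$ is bounded over $B$.

The map $V_k\cap W_B\to B^+$ is proper, so $\pi_*[V_k\cap W_B]$ is an effective divisor on $B^+$. These divisors have bounded mass. By Bishop's theorem, along a subsequence they converge to an effective divisor, and their supports converge to its support $H_B$. We pass to such a subsequence for all $B$ before defining $A$. Since $\varphi$ is lower semicontinuous,
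$$\int_{H_B}\varphi\,\omega^{n-1}<\infty .$$
Also $A\cap B\subset H_B$, because in the second case $\delta$ is bounded below on $\sigma(B^+)$. It remains to show that $A\cap B$ is a union of irreducible components of $H_B\cap B$.

Let $y\in A\cap B$, and follow a subsequence $w_k$ defining $y$. Choose coordinates centered at $y$ and an arbitrarily small polydisc $P'\times P''\Subset B$ in $\mathbb C^{n-1}\times\mathbb C$ such that $H_B$ misses $\overline{P'}\times\partial P''$. For large $k$,
$$V_k\cap W_B\cap\pi^{-1}(P'\times P'')\longrightarrow P'$$
is a finite branched covering. Let $\psi_k(z')$ be the maximum of $-\log\delta_B/m_k$ on its fiber over $z'$.

The function $\psi_k$ is psh, $\psi_k\le1+C/m_k$, and $\psi_k(z_k')\to1$ for some $z_k'\to0$. By the submean inequality, $\psi_k\to1$ in $L^1$ on a ball about $0$. Each point of this ball is therefore a limit of points at which $\psi_k\to1$. Hence the projection of $A\cap(P'\times\overline{P''})$ to $P'$ contains a neighborhood of $0$.

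If $y$ is a regular point of $H_B$, we may take $H_B$ to be a graph over $P'$. Then $A$ contains a neighborhood of $y$ in $H_B$. For arbitrary $y$, the singular set of $H_B$ has nowhere dense projection, so $y$ is a limit of points of $A\cap\operatorname{Reg}H_B$. Thus, inside $B$, the set $A\cap\operatorname{Reg}H_B$ is open and closed in $\operatorname{Reg}H_B$ and dense in $A$. This gives the required contradiction.

*Now we prove relative compactness.* Choose a small $\varepsilon>0$ with $\delta\ge3\varepsilon$ on $N'\cup\bigcup V_k$. In the part of $V_k$ at distance at least $\varepsilon$ from $N'$, take a maximal $\varepsilon$-separated set. By Lelong's lower bound for volume it has at most $m$ points, with $m$ independent of $k$.

Every connected component of $V_k$ is noncompact, so its closure meets $N'$. Hence every point of $V_k$ can be reached from $N'$ in at most $m+1$ steps of length at most $2\varepsilon$, through points where $\delta\ge3\varepsilon$. The closed $2\varepsilon$-neighborhood of a compact subset of $\{\delta\ge3\varepsilon\}$ is compact. Applying this $m+1$ times finishes the proof. ∎

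### Proof of Theorem 5

**Step 1. No fiber of $g$ has a nonempty compact open subset.**

Suppose $W_{t_0}$ has one. It has a neighborhood $O\Subset W$ with $\partial O\cap W_{t_0}=\emptyset$. For $t$ in a small disc $\Delta$ about $t_0$, the set $O\cap W_t$ is compact, and it is nonempty because $g$ is open. Its image under $\pi$ is a compact hypersurface. By (b), this image lies in $L$ for all but countably many $t$. By (a), the nonempty open set $\pi(O\cap g^{-1}(\Delta))$ is then covered by countably many hypersurfaces, which is absurd.

**Step 2. A primitive of $\beta$.**

Let $G$ be the set of points of $\mathbb C$ having a neighborhood $\Delta$ on which the following problem is solvable:
$$u\in C^\infty(g^{-1}(\Delta),\mathbb R),\qquad du=\beta,\qquad g:\operatorname{supp}u\to\Delta\ \text{ proper}.$$
The difference of two solutions is locally constant, and its support meets each fiber in a compact open set. By Step 1 it vanishes. So the local solutions glue to a solution $u$ over the open set $G$.

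Over $\mathbb C\setminus g(N)$ the solution is $u=0$. Hence $E=\mathbb C\setminus G$ is compact, and $g(\operatorname{supp}u)\subset g(N)$.

Off $N$ the function $u$ is locally constant. For $t\in G$, the set $W_t\cap\{u\ne0\}\setminus N$ is therefore open and closed in $W_t\setminus N$, and it is relatively compact in $W$. By (b) it projects into $L$ for all but countably many $t$. Since $\{u\neq0\}$ is open, density gives
$$\pi(\operatorname{supp}u)\subset L .$$

For $t\in G$ put $V_t=W_t\cap\{u\ne0\}\setminus N'$. This is empty or a hypersurface of $W\setminus N'$. It is relatively compact in $W$, and by Step 1 it has no compact connected component.

**Step 3. The set $E$ is polar.**

Suppose $E$ has positive capacity. Let $E_k$ be its closed $1/k$-neighborhood, with equilibrium measure $\nu_k$. By Frostman's theorem,
$$t\mapsto\int\log|t-s|\,d\nu_k(s)-\log\operatorname{cap}E_k$$
is nonnegative and vanishes on the interior of $E_k$. Convolve it with a mollifier of radius $1/(2k)$. We obtain smooth subharmonic functions
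$$v_k(t)=\int\log|t-s|\,d\mu_k(s)+c_k\ \ge0,\qquad c_k\le-\log\operatorname{cap}E,$$
each vanishing near $E$. Here $\mu_k$ is a probability measure supported in $G$, within distance $2/k$ of $E$.

The $v_k$ are uniformly bounded on compact sets. The inequality $v_k\ge0$ also gives, for small $r$ and uniformly in $k$ and $t$,
$$\mu_k(\{s:|s-t|<r\})\le \frac{C}{\log(1/r)}. \tag{2}$$

The function $\eta=(1-\theta)\mathbf 1_{\{u\ne0\}}$ is smooth on $g^{-1}(G)$. Its support meets that of $v_k\circ g$ in a compact set. Put $\Phi_j=\pi^*(\varphi_j\omega^{n-1})$. The Poincaré–Lelong and Stokes formulas give
$$\int\Big(\int\eta\,[g=t]\wedge\Phi_j\Big)d\mu_k(t)=\int\eta\,dd^c(v_k\circ g)\wedge\Phi_j=\int(v_k\circ g)\,dd^c(\eta\,\Phi_j).$$
Expand $dd^c(\eta\Phi_j)$. The term $\eta\,dd^c\Phi_j$ is nonpositive. The other terms contain derivatives of $\theta$, so they are supported in $N'$ and bounded by $C(|\varphi_j|+|d\varphi_j|)\circ\pi$. The right side is therefore at most $C\|\varphi_j\|_{W^{1,1}}$, uniformly in $k$. Summing over $j$ gives
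$$\int a\,d\mu_k\le C_1,\qquad\text{where}\quad a(t)=\int\eta\,[g=t]\wedge\pi^*(\varphi\,\omega^{n-1})\ \ge\int_{V_t}\pi^*(\varphi\,\omega^{n-1}).$$

The critical values of $g$ form a countable set. By (2) they lie in an open set $O$ with $\mu_k(O)\le1/2$ for all $k$. So there are $t_k\in\operatorname{supp}\mu_k\setminus O$ with $a(t_k)\le2C_1+1$. Along a subsequence, $t_k\to t_0\in E\setminus O$, and $t_0$ is a regular value. By Lemma 6, one compact set $Q\subset W$ contains $N'$ and all the sets $\operatorname{supp}u\cap W_{t_k}$.

Choose an open set $F\Subset W_{t_0}$ containing $Q\cap W_{t_0}$, and a compact neighborhood $F_0\subset F$ of $Q\cap W_{t_0}$. Since $t_0$ is regular, there are a disc $\Delta$ about $t_0$ and a smooth open embedding $\Psi:F\times\Delta\to W$ with $\Psi(x,t_0)=x$ and $g(\Psi(x,t))=t$. After shrinking $\Delta$,
$$Q\cap g^{-1}(\Delta)\subset\Psi(F_0\times\Delta).$$
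Fix $t_k\in\Delta$ and define
$$\tilde u(x,t)=u(\Psi(x,t_k))+\int_{\{x\}\times[t_k,t]}\Psi^*\beta .$$
Since $\beta$ is closed, $d\tilde u=\Psi^*\beta$. Also $\tilde u=0$ for $x\notin F_0$. Extended by zero, $\tilde u\circ\Psi^{-1}$ solves the problem of Step 2 over $\Delta$. Thus $t_0\in G$, a contradiction.

**Step 4. Counting sheets.**

The closed set $g^{-1}(E)$ is pluripolar, so it has measure zero and disconnects no domain. Hence $u$ differs from each local primitive of $\beta$ by a constant. It therefore extends smoothly to $W$ with $du=\beta$.

On the connected set $\sigma(U)$ we have $u=\chi\circ\pi+c$ for a constant $c$. Every component of $W\setminus N$ meets $\sigma(U\setminus N_0)$. So off $N$ the function $u$ takes only the values $c$ and $1+c$. One of these is $0$, since otherwise all fibers over $G$ would be compact, contrary to Step 1. Thus $\epsilon u\ge0$, where $\epsilon=1$ if $c=0$ and $\epsilon=-1$ if $c=-1$.

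If $E\ne\emptyset$, Evans' theorem gives a subharmonic function $e$ on $\mathbb C$, harmonic off $E$, with $E=\{e=-\infty\}$. Put $e_k=\kappa(1+e/k)$, where $\kappa$ is smooth, convex and nondecreasing, $\kappa=0$ on $(-\infty,0]$, and $\kappa(1)=1$. If $E=\emptyset$, put $e_k=1$. The $e_k$ are smooth, subharmonic, nonnegative and locally uniformly bounded. They vanish near $E$ and tend to $1$ off $E$.

Let $\Theta\ge0$ be as in Lemma 4(a), and put $\Phi=\varphi_\Theta\omega^{n-1}$. The form $\Xi=dd^c(\chi\Phi)+\chi\Theta$ is supported in $N_0$, and
$$\int\Xi=\int\chi\Theta,\qquad dd^c(u\,\pi^*\Phi)=-u\,\pi^*\Theta+\sigma_*\Xi .$$
The supports of $u$ and $e_k\circ g$ meet in a compact set. Stokes' formula gives
$$0\le\int\epsilon u\,dd^c(e_k\circ g)\wedge\pi^*\Phi=-\int(e_k\circ g)\,\epsilon u\,\pi^*\Theta+\epsilon\int(e_k\circ g\circ\sigma)\,\Xi .$$
By Fatou's lemma and dominated convergence,
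$$0\le\int_W\epsilon u\,\pi^*\Theta\le\epsilon\int_Y\chi\,\Theta .$$
Taking $\Theta>0$ shows that $\epsilon=1$. Since $\Theta\geq 0$ is arbitrary,
$$\sum_{\pi(w)=y}u(w)\le\chi(y) \tag{3}$$
for almost every $y\in Y_0$. The left side is lower semicontinuous, so (3) holds everywhere.

Let $D\supset K$ be the interior of $\{\chi=1\}$, and put $D'=\pi^{-1}(D)\cap\{u=1\}$. Since $D\cap N_0=\emptyset$, the set $D'$ is open and closed in $\pi^{-1}(D)$. It contains $\sigma(D\setminus K)$, and $\pi$ is injective on it by (3).

So $\Sigma=D\setminus\pi(D')$ is a compact subset of $K$, and $(\pi|_{D'})^{-1}$ extends $\sigma$ to a section $s$ over $\Omega\setminus\Sigma$. Because $D'$ is a union of components of $\pi^{-1}(D)$, the set $D\setminus\Sigma$ is locally Stein in $D$.

**Step 5. The set $\Sigma$.**

Let $y_j\in D\setminus\Sigma$ tend to a point of $\Sigma$. The points $s(y_j)\in\operatorname{supp}u$ leave every compact subset of $W$, since a limit point would lie in $D'$. By properness of the support, the bounded sequence $g(s(y_j))$ has all its cluster values in $E$.

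If $E=\emptyset$, it follows that $\Sigma$ has empty boundary, so $\Sigma=\emptyset$ and we are done. Otherwise $e\circ g\circ s$, extended by $-\infty$ on $\Sigma$, is psh on $\Omega$ and not identically $-\infty$. So $\Sigma$ is pluripolar. The function $g\circ s$ is bounded near $\Sigma$, and hence extends to some $h\in\mathcal O(\Omega)$. We have $\Sigma\subset h^{-1}(E)$.

We use the following observation twice.

($*$) *Suppose that in a chart $\Delta\times B\subset D$, with $B$ a ball, $\Sigma$ lies in $E'\times B$ with $E'$ closed and polar. Then each slice $\{t\}\times B$ is either contained in $\Sigma$ or disjoint from it.*

Indeed, let $(t,z_0)\notin\Sigma$. Choose a small closed disc $\Delta'$ about $t$ such that $\partial\Delta'$ misses $E'$ and $\Delta'\times\{z_0\}$ misses $\Sigma$. The classical Kontinuitätssatz, applied in the pseudoconvex complement of $\Sigma$, shows that all the discs $\Delta'\times\{z\}$ miss $\Sigma$.

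The function $h$ takes only finitely many values on $\Sigma\cap\{dh=0\}$. Let $t$ be any other value. By ($*$), with $h$ as first coordinate, the compact set $\Sigma\cap h^{-1}(t)$ is open in $h^{-1}(t)$. Suppose it is nonempty. As in Step 1, a nearby fiber $h^{-1}(t')$ with $t'\notin E$ has a nonempty compact open subset. Its image under $s$ contradicts Step 1.

So $\Sigma$ lies in a hypersurface $H$, a finite union of fibers of $h$. By ($*$) again, $\Sigma\cap\operatorname{Reg}H$ is open and closed in $\operatorname{Reg}H$. Its closure $\Sigma_1$ is empty or a compact hypersurface. The remainder $\Sigma\setminus\Sigma_1$ lies in an analytic set of codimension at least two, and it has locally Stein complement in $D\setminus\Sigma_1$. By Riemann's second extension theorem it is empty. ∎

## 4. Families of compact hypersurfaces

**Proposition 7.** *Let $Y$ be a connected noncompact manifold containing uncountably many compact irreducible hypersurfaces.*

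*(a) No compact subset of $Y$ contains all but countably many of them.*

*(b) If $Y$ has a continuous psh exhaustion $\rho$, then $Y$ has a proper holomorphic map onto a Riemann surface.*

*Proof.* We use the following properties of the Barlet space of compact $(n-1)$-cycles [BM].

- It is a complex space with countable topology, and the incidence set is analytic and proper over it.
- Supports of cycles, and integrals of continuous forms over cycles, vary continuously.
- The cycles that fail to be reduced and irreducible form a closed analytic subset.
- The cycles supported in a fixed compact set, with volume at most a fixed constant, form a compact set.

Some irreducible component $\mathcal B$ contains uncountably many reduced irreducible cycles. Write $Z_b$ for the cycle corresponding to $b\in\mathcal B$.

Given $Y_0\Subset Y$, take $\Phi=\varphi_\Theta\omega^{n-1}$ with $\Theta>0$. For cycles supported in $Y_0$ put
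$$\lambda(b)=\int_{Z_b}\Phi .$$
This function is continuous. It is superharmonic along holomorphic discs in $\mathcal B$, because integration over fibers commutes with $dd^c$ and $dd^c\Phi\le0$.

*The cycles of $\mathcal B$ do not all lie in one compact set.* Otherwise take $Y_0$ containing that set. Then $\lambda$ has compact sublevel sets on $\mathcal B$. It attains its minimum, so it is constant, and $\mathcal B$ is compact. The union of the supports $|Z_b|$ is then a compact analytic set containing infinitely many irreducible hypersurfaces. It must equal $Y$, a contradiction.

(a) For a fixed irreducible hypersurface $H$, the set $\{b:H\subset|Z_b|\}$ is a proper analytic subset of $\mathcal B$. Suppose a compact set contained all but countably many compact irreducible hypersurfaces. By Baire's theorem it would contain $Z_b$ for a dense set of $b$, and hence for all $b$. We have just excluded this.

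(b) Let $\mathcal B^\circ$ be the set of smooth points of $\mathcal B$ whose cycles are reduced and irreducible. It is a connected manifold, dense in $\mathcal B$. All supports $|Z_b|$ are therefore connected, and $\rho$ is constant on each of them.

Consider the connected space of pairs of distinct points of $\mathcal B^\circ$. The pairs whose cycles meet form a closed set. This set is also open, since a proper intersection of two hypersurfaces persists under perturbation. If all pairs met, all cycles would lie in one level set of $\rho$, which we have excluded. So the cycles of $\mathcal B^\circ$ are pairwise disjoint. In particular $\dim\mathcal B=1$.

Let $R$ be the normalization of $\mathcal B$, and let $I\subset R\times Y$ be the incidence set, of pure dimension $n$. The projection $I\to Y$ has discrete fibers, so it is open. It is injective over $\mathcal B^\circ$, and $R\setminus\mathcal B^\circ$ is countable. By openness it is injective everywhere. Hence it is biholomorphic onto an open set $O\subset Y$. We obtain a proper surjective holomorphic map $q:O\to R$ with fibers $|Z_b|$.

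It remains to show that $S=Y\setminus O$ is empty. Otherwise take $y_0\in\partial O$ and $c>\rho(y_0)$. Let $Y_c$ be the component of $\{\rho<c\}$ containing $y_0$, and define $\lambda$ using some $Y_0\supset\{\rho\le c\}$.

By compactness of bounded families of cycles, $\lambda\circ q\to\infty$ at the points of $\partial O\cap Y_c$. Put $\psi=-\lambda\circ q$ on $O\cap Y_c$ and $\psi=-\infty$ on $S\cap Y_c$. Then $\psi$ is psh, and it is continuous with values in $[-\infty,\infty)$. So $S\cap Y_c$ is pluripolar.

Choose an embedded closed holomorphic disc $\overline\Delta\subset Y_c$ centered at $y_0$, with $\partial\Delta\cap S=\emptyset$. Fix $k>\max_{\partial\Delta}\lambda\circ q$. Let $\Delta'$ and $Y'$ be the components containing $y_0$ of $\Delta\cap\{\psi<-k\}$ and of $\{\psi<-k\}$, respectively.

The connected surface $\Delta'\setminus S$ is mapped properly by $q$ onto a component $R'$ of $\{b:|Z_b|\subset Y_c,\ \lambda(b)>k\}$. The function $\lambda$ is unbounded on $R'$. Take the elementary symmetric functions of the coordinate of $\Delta$ along the fibers of this finite map. They are bounded and holomorphic on $R'$, and at least one of them, say $F$, is nonconstant.

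Both $Y'\setminus S$ and $q^{-1}(R')$ are connected, and so they coincide. Hence the bounded function $F\circ q$ extends to a nonconstant holomorphic function on $Y'$. The cycles $Z_b$ with $b\in R'$ and $\lambda(b)\ge k+1$ lie in level sets of this function. They also lie in the compact set
$$Y'\cap\{\psi\le-k-1\}\cap\{\rho\le\max_{\overline\Delta}\rho\}.$$
Level sets of a nonconstant holomorphic function have uniformly bounded volume on compact sets. Since $Z_b$ is reduced for a dense set of $b$, the function $\lambda$ is bounded on $R'$. This is a contradiction. ∎

## 5. Proofs of the main results

For case (III) we need one more lemma. Say that an irreducible hypersurface $H$ of an open subset of a manifold *carries poles* if it is the support of a section of $\mathcal M/\mathcal O$ over that open set. The support of a nonzero section is a hypersurface, so it suffices to find a nonzero section supported in $H$.

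**Lemma 8.** *Let $Y$ be a connected noncompact $n$-manifold with $\dim H^{n-1}(Y,K_Y)<\infty$. For each compact $N_0\subset Y$ there is a compact set containing every irreducible hypersurface of $Y\setminus N_0$ that carries poles and is relatively compact in $Y$. Moreover, $Y$ has at most countably many compact irreducible hypersurfaces.*

*Proof.* The $\bar\partial$-exact smooth $(n,n-1)$-forms form a closed subspace, by the finiteness hypothesis. Also $H^n(Y,K_Y)=0$ by Malgrange's theorem. Serre duality gives $m:=\dim H^1_c(Y,\mathcal O)<\infty$.

Choose $\zeta\in C_c^\infty(Y)$ equal to $1$ near $N_0$. By the open mapping theorem there are a compact set $L$ and an integer $r$ such that every exact $(n,n-1)$-form $z$ satisfies
$$\inf\Big\{\sup_{\operatorname{supp}\zeta}|w|:\ \bar\partial w=z\Big\}\le C\|z\|_{C^r(L)}. \tag{4}$$
Enlarge $L$ so that it contains $\operatorname{supp}\zeta$ and $Y\setminus L$ has no relatively compact component.

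Suppose $H_0,\dots,H_m$ are distinct hypersurfaces as in the statement, none contained in $L$. Let $\mathfrak p_i$ be a section of $\mathcal M/\mathcal O$ with support $H_i$. A partition of unity gives a smooth function $\psi_i$ on $Y\setminus(N_0\cup H_i)$ which vanishes outside a compact subset of $Y$ and differs from the local representatives of $\mathfrak p_i$ by smooth functions.

The form $\alpha_i=(1-\zeta)\bar\partial\psi_i$ extends to a smooth compactly supported form on $Y$, and $\bar\partial\alpha_i$ is supported in $\operatorname{supp}\zeta$. By Stokes' formula and (4),
$$\Big|\int\alpha_i\wedge z\Big|\le C_i\|z\|_{C^r(L)}\quad\text{for all exact } z .$$
The Hahn–Banach theorem gives a $(0,1)$-current $T_i$, supported in $L$, such that $\alpha_i-T_i$ is $\bar\partial$-closed.

There is a nontrivial relation $\sum c_i(\alpha_i-T_i)=\bar\partial v$ with $v$ compactly supported. On $Y\setminus L$, the function $\sum c_i\psi_i-v$ is meromorphic with principal part $\sum c_i\mathfrak p_i\ne0$. But it vanishes outside a compact set, and hence on every component of $Y\setminus L$. This contradiction shows that at most $m$ of our hypersurfaces are not contained in $L$. Adding their closures to $L$ proves the first assertion.

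For $N_0=\emptyset$ we may take $\zeta=0$ and $L=\emptyset$. So at most $m$ compact irreducible hypersurfaces carry poles. The Zariski tangent space of the Douady space at a compact hypersurface $H$ is $H^0(Y,\mathcal O(H)/\mathcal O)$. All other compact irreducible hypersurfaces are therefore isolated points of the Douady space, which has countable topology [Fu]. ∎

### Proof of Theorem 1

In cases (I) and (III) put $Z=X$. Let $\nu:Y\to Z$ be a resolution of singularities, biholomorphic over the regular part. By normality its fibers are connected. So $Y$ is connected and noncompact, and $(\widetilde\Omega,\widetilde K)=(\nu^{-1}\Omega,\nu^{-1}K)$ is a Hartogs pair. The open set $\widetilde X=\nu^{-1}(X)$ is locally Stein in $Y$.

Let $g_0$ be a nonconstant holomorphic function and $f_0$ a meromorphic function on $\Omega\setminus K$. For conclusion 1, constants extend trivially, so we take $g_0$ to be the given function and $f_0=0$.

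The pair $(g_0\circ\nu,f_0\circ\nu)$ defines a section $\sigma$ of the étalé space of $\mathcal O\times\mathcal M$ over $\widetilde X$. Let $\pi:W\to\widetilde X\subset Y$ be the component containing this section. It is Hausdorff by the identity theorem. The extension theorems of Hartogs and Levi for Hartogs figures, together with the Oka–Docquier–Grauert theorem [DG], show that $W$ is locally Stein over $Y$. It carries a tautological holomorphic function $g$ and a tautological meromorphic function $f$.

We check the hypotheses of Theorem 5 for a compact set $N_0\subset\widetilde\Omega\setminus\widetilde K$. Apart from the countably many exceptional divisors, the compact irreducible hypersurfaces of $Y$ are the strict transforms of those of $Z$. Below, $V$ denotes an irreducible component of $W_t\setminus\sigma(N_0)$ that is relatively compact in $W$.

*Case (I).* Apply (CP) to the empty set. By Proposition 7(a), $Y$ has only countably many compact irreducible hypersurfaces. This gives (a).

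Put $K_0=\nu(N_0)$, $L=\nu^{-1}(K_0\cup\widehat{K_0})$ and $p=\nu\circ\pi$. Discard the countably many $t$ for which $W_t$ contains an irreducible component of the preimage of an exceptional divisor. The map
$$p:V\setminus p^{-1}(K_0)\to X\setminus K_0$$
is proper and generically locally injective. By Remmert's theorem its image is empty or a hypersurface, and it is relatively compact in $X$.

Let $H$ be one of the countably many hypersurfaces excepted in (CP). Then $p^{-1}(H)$ has countably many irreducible components. So $H$ is a component of such an image for only countably many $t$. For all other $t$ we get $\pi(V)\subset L$, which is (b).

*Case (II).* Take for $L$ the closure of $\widetilde X$. Both (a) and (b) are immediate.

*Case (III).* Takegoshi's theorem [Ta] says that $R^j\nu_*K_Y=0$ for $j>0$. Hence $H^{n-1}(Y,K_Y)=H^{n-1}(X,\nu_*K_Y)$ has finite dimension. Lemma 8 gives (a) and a compact set $L$, which we enlarge to contain $N_0$.

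Let $t$ be a regular value of $g$. The map $V\setminus\pi^{-1}(N_0)\to Y\setminus N_0$ is finite. Let $V'$ be a connected component of its source. Then $H=\pi(V')$ is an irreducible hypersurface of $Y\setminus N_0$, relatively compact in $Y$. Write $\pi_w^{-1}$ for the local inverse of $\pi$ through $w$. For each $l\ge1$, the germs
$$\sum_{w\in V'\cap\pi^{-1}(y)}(g\circ\pi_w^{-1}-t)^{-l}\pmod{\mathcal O_y}$$
define a section of $\mathcal M/\mathcal O$ on $Y\setminus N_0$ supported in $H$.

At a regular point $y$ of $H$, with local equation $z=0$, we have $g\circ\pi_w^{-1}-t=a_wz$ with $a_w(y)\ne0$. The power sums $\sum_wa_w(y)^{-l}$ cannot all vanish. So one of these sections is nonzero, $H$ carries poles, and $H\subset L$. This gives (b).

*Conclusion.* By Theorem 5, $g_0\circ\nu$ extends holomorphically to $\widetilde\Omega$. The extension descends to $\Omega$ by normality. This proves conclusion 1.

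Theorem 5 also gives a section $s$ over $\widetilde\Omega\setminus\Sigma$, and $f\circ s$ extends $f_0\circ\nu$ to that set. The set $\nu(\Sigma)\subset K$ is compact and analytic. Let $A$ be the union of its components of codimension one. Then $f_0$ extends to the complement in $\Omega\setminus A$ of an analytic set of codimension at least two. By Levi's extension theorem on normal spaces, it extends to $\Omega\setminus A$. ∎

### Proof of Theorem 2

Suppose $q$ is a proper holomorphic map of $X$ onto a Riemann surface. Let $\Omega$ be a component of the preimage of a coordinate disc. Take $t_0\in q(\Omega)$ and put $K=\Omega\cap q^{-1}(t_0)$. By normality $(\Omega,K)$ is a Hartogs pair, and $1/(q-t_0)$ does not extend holomorphically.

Now suppose there is no such map. Then a resolution $Y$ of $X$ has none either. Indeed, the target would be an open Riemann surface, so the map would be constant on the compact connected fibers of $Y\to X$ and would descend to $X$. By Proposition 7(b), $X$ has at most countably many compact irreducible hypersurfaces.

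Let $\rho$ be the psh exhaustion. Let $H$ be a noncompact irreducible hypersurface of $X\setminus K$ that is relatively compact in $X$. The maximum principle gives $\rho\le\max_K\rho$ on $H$. So $X$ satisfies (CP), and Theorem 1 applies. ∎

### Proof of Corollary 3

A strongly $(n-1)$-convex function has no local maximum on a hypersurface $H$. To see this, embed a neighborhood of a point of $H$ in $\mathbb C^N$. The function is strictly psh on a germ of affine subspace of dimension $N-n+2$ through that point. This subspace meets $H$ in a set of positive dimension, on which the maximum principle applies. A finite maximum of such functions likewise has no local maximum on $H$.

So if $X$ is $(n-1)$-convex with corners, (CP) holds with $\widehat K$ a sublevel set of the exhaustion. This proves (a).

In (b), $X$ satisfies (I) or (III), and it suffices to see that $X$ has no compact hypersurface $H$. In the case with corners this follows from the maximum principle above. In the cohomological case it follows because the dualizing sheaf of $H$ has nonzero cohomology in degree $n-1$. ∎

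## 6. Examples

**Example 1: (CP) does not imply $\dim H^1_c(X,\mathcal O)<\infty$.** For $n\ge3$, remove from $\mathbb P^n$ a convergent sequence of lines and its limit line, all pairwise disjoint. Call the result $X$.

For a line $\ell=\{z_2=\dots=z_n=0\}$ in unitary coordinates, the function $\log(|z|/|(z_2,\dots,z_n)|)$ is strongly $(n-1)$-convex off $\ell$. So a relatively compact hypersurface of $X\setminus K$ is no closer to any removed line than $K$ is. Thus (CP) holds. But $X$ has infinitely many ends, and locally constant functions near infinity give an infinite-dimensional subspace of $H^1_c(X,\mathcal O)$.

The next two examples show that conclusion 2 of Theorem 1 needs a nonconstant holomorphic function.

**Example 2: cases (I) and (II), and Theorem 2.** Let $|\xi|=1$, with $\xi$ not a root of unity. Consider Cousin's group and its quotient by inversion:
$$T=(\mathbb C^*)^2\big/\big((z,w)\sim(2z,\xi w)\big),\qquad X=T/\tau,\qquad \tau(z,w)=(1/z,1/w).$$
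The normal surface $X$ has the psh exhaustion $\rho=\big|\log|w|\big|$. On a compact irreducible curve in $T$, the function $\log|w|$ would be constant. The curve would then be a leaf of the foliation $dw=0$, but these leaves are noncompact. So $X$ has no compact curves. Hence $X$ satisfies (I), and $\{\rho<1\}$ satisfies (II).

Put $K=\{\rho=0\}$. Then $X\setminus K\cong\{|w|>1\}\subset T$ is connected. A nonzero odd elliptic function of $z\in\mathbb C^*/2^{\mathbb Z}$ defines a meromorphic function on $X\setminus K$. An extension across $K$ would lift to a $\tau$-invariant function, contradicting the identity theorem.

**Example 3: case (III) and Corollary 3.** This is a classical construction from formal geometry; compare [Ha]. Let $T$ be an abelian variety of dimension $n\ge3$, and let $\tau$ be a translation of order two. Let $s=(s_1,\dots,s_{n-1})$ be general sections of a very ample line bundle with a positively curved metric. They cut out a smooth connected curve $\Gamma$. Since $2(n-1)>n$, we have $\Gamma\cap\tau\Gamma=\emptyset$. Put
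$$X=\big(T\setminus(\Gamma\cup\tau\Gamma)\big)/\tau .$$

The Levi form of $-\log|s|$ is positive on the kernel of the differential of $[s]:T\setminus\Gamma\to\mathbb P^{n-2}$. This kernel has dimension at least two. The function $\max(-\log|s|,-\log|s|\circ\tau)$ descends to an exhaustion of $X$ that is smooth near infinity. So $X$ is both $(n-1)$-complete with corners and $(n-1)$-convex. It satisfies (III) by the Andreotti–Grauert finiteness theorem.

A small punctured tubular neighborhood of $\Gamma$ embeds in $X$ as the connected complement of a compact set. Restrict to it a rational function on $T$ that is not $\tau$-invariant. By the identity theorem, this function does not extend to $X$. In particular, the meromorphic statement of [MP] fails for manifolds that are $(n-1)$-complete with corners, whereas the holomorphic statement remains true by Corollary 3.
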